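# The Core of Approval-Based Committee Elections Is Incompatible with Participation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an approval-based committee (ABC) election, a committee is in the core if no group of voters can use its proportional share of the seats to make all of its members better off. Core committees were recently shown to always exist, which raises the question of whether they can be selected without punishing voters for voting. We prove that they cannot: every ABC voting rule that returns only core committees fails participation. More strongly, we construct elections in which each voter from a quarter of the electorate strictly prefers *every* core committee after her abstention to *every* core committee when she votes. Her gain can be an arbitrarily large multiple of her own share of the seats. The impossibility persists under *(i)* ties and randomization, *(ii)* fractional committees, and *(iii)* a small constant relaxation of both axioms.

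## 1 Introduction

Electing a council, shortlisting applicants, and funding projects of equal cost all require choosing a fixed number of candidates on behalf of a group. When each voter reports the set of candidates she approves, such a problem is called an *approval-based committee (ABC) election* (Lackner and Skowron 2023). A central aim in these elections is proportional representation. One of its strongest forms is the *core* (Aziz et al. 2017), which demands that no coalition can improve all of its members' outcomes with its share of the seats. Whether the core is always non-empty was the main open problem of the area until Becker, Greger, and Peters (2026) answered it affirmatively with their *harmonic entropy rule*.

A voting rule should also give voters a reason to turn out. It suffers from the *no-show paradox* if some voter obtains a better outcome by abstaining, and it satisfies *participation* otherwise. Bullinger, Dong, Lederer, and Mehler (2024) showed that ABC scoring rules, such as proportional approval voting (PAV), satisfy participation, while the common sequential proportional rules do not. This suggests that the paradox comes from choosing candidates myopically and that global optimization can avoid it. PAV, however, fails the core. We therefore ask whether any rule, however it is computed, satisfies both the core and participation.

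**Our contribution.** We show that the answer is no. This is an analogue for committee elections of Moulin's (1988) theorem that Condorcet-consistency is incompatible with participation, and it holds in a stronger form. We give two elections that differ by one voter, such that this voter strictly prefers every core committee of the election without her to every core committee of the election with her (Theorem 1). With $n$ voters and $k$ seats, she gains $\Omega(n^{1/4})$ times her own share of $k/n$ seats. Hence no tie-breaking scheme can remove the paradox, and it does not matter how voters compare sets of tied committees (Corollary 1).

We then examine possible escape routes. There is an absolute constant $\varepsilon>0$ such that the impossibility survives relaxing the core by a factor of $1+\varepsilon$ and by $\varepsilon k$ seats, even if gains below $\varepsilon k$ seats are tolerated (Corollary 2). It also applies to randomized and fractional rules, and to electorates much larger than the committee (Corollary 3). Our elections contain only one party with fewer than $k$ candidates. This is best possible, because the two axioms are compatible if there is no such party.

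The proof designs an election whose entire core behaves like a competitive market with a single price, and shows that one abstention moves this price in the abstainer's favor. The elections are large, and we do not optimize constants.

**Related Work.** The closest results are those of Bullinger et al. (2024) and of Peters and Skowron (2020). The former prove an impossibility for a class of sequential rules, extending counterexamples for specific rules (see Sánchez-Fernández and Fisteus 2019; Lackner and Skowron 2023). Our theorem makes no assumption on how a rule works. The latter show that no *welfarist* rule satisfies the core, which excludes PAV and all other Thiele rules. Participation does not imply welfarism, as scoring rules that depend on ballot sizes show. To our knowledge, the compatibility of participation with the core has not been settled before.

In neighboring models, the outlook is better. In single-winner voting with strict preferences, Moulin's theorem can be avoided by set-valued rules (Brandl et al. 2019) and by lotteries (Brandl, Brandt, and Hofbauer 2019). For divisible public goods without funding caps, maximizing Nash welfare satisfies both the core and participation (Fain, Goel, and Munagala 2016; Aziz, Bogomolnaia, and Moulin 2020). With caps, fractional core committees can still be obtained from Lindahl equilibria (Foley 1970; Kroer and Peters 2025; Goel, Jiang, and Zhou 2026). We show that no way of choosing among them satisfies participation.

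Finally, our construction draws on three earlier ideas. The first is the transfer paradox, in which giving away resources benefits the donor by changing prices (Gale 1974; Aumann and Peleg 1974). The second is that competition shrinks the core to market outcomes (Debreu and Scarf 1963). This fails for public goods in general (Muench 1972), so we prove it directly for our elections. The third is that a group which shares a few candidates retains a claim to further seats, as in the examples of Peters and Skowron (2020).

## 2 Preliminaries

An *election* $(A,k)$ consists of a finite set $N$ of $n$ voters, a finite set $C$ of candidates, a profile $A=(A_i)_{i\in N}$ of non-empty ballots $A_i\subseteq C$, and a committee size $k<|C|$. We write $A_{-i}$ for the profile in which voter $i$ abstains. The utility of voter $i$ for a set $T\subseteq C$ is $u_i(T)=|A_i\cap T|$. A *committee* is a set of $k$ candidates, and an *ABC voting rule* $f$ maps every election to a non-empty set of committees.

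A *fractional committee* is a vector $w\in[0,1]^C$ with $\sum_c w_c\le k$, and we set $u_i(w)=\sum_{c\in A_i}w_c$. We identify committees with their indicator vectors. A *party* is a set of candidates that are approved by exactly the same voters.

### 2.1 The Core

Let $\varepsilon\ge 0$. A non-empty coalition $S\subseteq N$ *$\varepsilon$-blocks* a fractional committee $w$ if there is a set $T\subseteq C$ with

$$|T|\le(1-\varepsilon)\,|S|\,\frac kn\qquad\text{and}\qquad u_i(T)>(1+\varepsilon)\,u_i(w)+\varepsilon k\quad\text{for all } i\in S .$$

We denote by $\mathrm{core}_\varepsilon(A,k)$ the set of fractional committees that no coalition $\varepsilon$-blocks. This set grows with $\varepsilon$. The *core* consists of the committees in $\mathrm{core}_0(A,k)$. The set $\mathrm{core}_0(A,k)$ also contains the fractional core, whose definition additionally allows fractional deviations.

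A rule is *core-selecting* if it returns only core committees. Such rules exist by the theorem of Becker, Greger, and Peters (2026).

### 2.2 Participation

Like Bullinger et al. (2024), we compare sets of committees by the extension of Kelly (1977). Voter $i$ strictly prefers a set $\mathcal X$ to a set $\mathcal Y$ if $u_i(W)\ge u_i(W')$ for all $W\in\mathcal X$ and $W'\in\mathcal Y$, and at least one of these inequalities is strict. A rule $f$ satisfies *participation* if no voter $i$ ever strictly prefers $f(A_{-i},k)$ to $f(A,k)$.

A *randomized rule* returns a lottery over committees. It satisfies participation if abstaining never increases a voter's expected utility. The same definition applies to rules that return a single fractional committee.

## 3 Results

In Section 3.1, we present the elections in which the core forces a no-show paradox. In Section 3.2, we discuss which relaxations help and which do not. The appendix contains complete proofs of the two lemmas.

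### 3.1 A No-Show Paradox for the Core

**Theorem 1.** *For every sufficiently large integer $r$, there are $\varepsilon>0$ and $k_0$ with the following property. For every $k\ge k_0$, there is an election $(A,k)$ with $n=16r^4$ voters and a set $B$ of $n/4$ voters such that*

$$u_i(w^-)\ \ge\ u_i(w)+\frac r{20}\cdot\frac kn$$

*for all $i\in B$, all $w\in\mathrm{core}_\varepsilon(A,k)$, and all $w^-\in\mathrm{core}_\varepsilon(A_{-i},k)$.*

**The election.** Let $b=r^4$ and $\kappa=\frac12(1-r^{-2})$. The electorate $N$ consists of four *blocs* $B_1,\dots,B_4$ of $b$ voters each, a set $H$ of $4b$ voters, and a set $J$ of $8b$ voters. We let $B=B_1\cup\dots\cup B_4$. The candidates form the following parties.

| Party | One for each | Approved by | Number of candidates |
|---|---|---|---|
| $\alpha_{sh}$ | bloc $s$ and $h\in H$ | $B_s\cup\{h\}$ | $k$ |
| $\beta_{stj}$ | pair of blocs $\{s,t\}$ and $j\in J$ | $B_s\cup B_t\cup\{j\}$ | $k$ |
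| $\gamma$ | | $J$ | $\lfloor\kappa k\rfloor$ |

By symmetry, it suffices to consider an abstainer $i\in B_1$. Throughout, $N'$ is either $N$ or $N\setminus\{i\}$, and $n'=|N'|$.

**Stable bundles.** We measure seats in units of $k/n'$, so that every voter has a budget of $1$. A *bundle* $x$ assigns a non-negative real amount to every party, where $\gamma$ receives at most $K=\kappa n'$. Its *cost* $|x|$ is the sum of these amounts. The utility $u_v(x)$ of a voter $v$ is the total amount of the parties she approves.

Given $x$, a bundle $x'$ *serves* a coalition $S$ if $u_v(x')\ge u_v(x)$ for all $v\in S$. We call $x$ *stable* if $|x|\le n'$ and every bundle that serves a non-empty coalition $S\subseteq N'$ costs at least $|S|$. Our first lemma disposes of rounding and approximation.

**Lemma 1.** *Fix $r\ge2$ and $N'$. There are $\varepsilon>0$ and $k_0$ such that the following holds for all $k\ge k_0$. For every $w$ in the set $\mathrm{core}_\varepsilon$ of the election with electorate $N'$ and size $k$, there is a stable bundle $x$ with $\left|u_v(x)-\frac{n'}{k}u_v(w)\right|\le1$ for all $v\in N'$.*

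The key quantity is the *surplus* $\sigma=8b-K$, which is the money that $J$ has left after buying all of $\gamma$. We have

$$\sigma=8r^2\ \text{ if } N'=N,\qquad\qquad\sigma=8r^2+\kappa\ \text{ if } N'=N\setminus\{i\}.\tag{1}$$

Thus an abstention passes about half of the abstainer's budget to the surplus of $J$. Our second lemma shows that the surplus determines the utility of $B_1$ almost exactly. All asymptotic notation refers to $r\to\infty$ and hides only absolute constants.

**Lemma 2.** *Let $r$ be sufficiently large. For both choices of $N'$, every stable bundle gives the voters in $B_1$ a utility of $g(\sigma)+O(1)$, where*

$$g(\sigma)=\frac{2b}{1-\sqrt{\sigma/(8b+\sigma)}}.$$

*Proof sketch.* A bloc can share seats with a voter in $H$ or with another bloc. Without $J$, it pays half a seat either way. The voters in $J$ first exhaust $\gamma$ and then spend their surplus on $\beta$-seats. If they contribute $\rho$ per seat, each of the two blocs pays only $(1-\rho)/2$. Competition forces the voters in $H$ to accept the same terms for $\alpha$-seats.

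At this price the blocs demand more seats and $H$ can afford fewer. About $8b\rho$ units of $\beta$-seats fill the gap, so $\sigma\approx8b\rho^2$ and each bloc has utility about $2b/(1-\rho)$. The main work is to derive this from coalitional deviations alone, while tracking the spending of $J$ up to an error far below one voter's budget. $\square$

Since $\rho$ grows like the square root of the surplus, a small addition to the surplus has a large effect.

*Proof of Theorem 1.* Let $\rho^*(\sigma)=\sqrt{\sigma/(8b+\sigma)}$. For $\sigma\in[8r^2,8r^2+1]$, we have $\rho^*=r^{-1}(1+O(r^{-2}))$. Therefore

$$g'(\sigma)=\frac{2b}{(1-\rho^*)^2}\cdot\frac{4b}{\rho^*\,(8b+\sigma)^2}=\frac r8+O(1).$$

Since $\kappa=\frac12-O(r^{-2})$, it follows that

$$g(8r^2+\kappa)-g(8r^2)=\frac r{16}+O(1).$$

Choose $\varepsilon$ and $k_0$ such that Lemma 1 holds for both electorates. Let $k\ge k_0$, $w\in\mathrm{core}_\varepsilon(A,k)$, and $w^-\in\mathrm{core}_\varepsilon(A_{-i},k)$. Voter $i$ has the same ballot as the other members of $B_1$. Hence, by (1) and the two lemmas, there is an absolute constant $c$ such that

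$$u_i(w)\le\big(g(8r^2)+c\big)\frac kn$$

and

$$u_i(w^-)\ge\big(g(8r^2+\kappa)-c\big)\frac k{n-1}\ge\big(g(8r^2+\kappa)-c\big)\frac kn .$$

Thus $u_i(w^-)-u_i(w)\ge(r/16-O(1))\,k/n$, which is at least $(r/20)\,k/n$ for large $r$. $\square$

Fixing one admissible value of $r$ yields our main impossibility.

**Corollary 1.** *For every sufficiently large committee size, every core-selecting ABC voting rule fails participation.*

In particular, this applies to the harmonic entropy rule, to its local search variant, and to all rules that satisfy a strengthening of the core such as core+ (Becker, Greger, and Peters 2026).

**Remark 1.** Corollary 1 does not depend on Kelly's extension. It holds for every extension under which a voter strictly prefers $\mathcal X$ to $\mathcal Y$ whenever she strictly prefers each member of $\mathcal X$ to each member of $\mathcal Y$. We also need neither anonymity nor neutrality.

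**Remark 2.** A paradox as strong as that of Theorem 1 requires $k\ge n-1$. Becker, Greger, and Peters (2026) show that some committee is in the *Droop core*, that is, no coalition $S$ with $|S|>|T|\,n/(k+1)$ unanimously prefers a set $T$ to it. If $n>k+1$, then $(n-1)/k>n/(k+1)$, so this committee is in the core of both $A$ and $A_{-i}$. Corollary 3 shows that large electorates nevertheless suffer from the no-show paradox.

### 3.2 Escape Routes to Theorem 1

We next consider approximation, randomization, and restricted domains.

**Approximation.** For fixed $r$, the gain in Theorem 1 is a constant fraction of $k$. Replacing $\varepsilon$ by $\min\{\varepsilon,r/(20n)\}$ gives the following statement.

**Corollary 2.** *There is an absolute constant $\varepsilon>0$ such that the following holds for all sufficiently large $k$. If a rule returns only members of $\mathrm{core}_\varepsilon$, then in some election a voter gains at least $\varepsilon k$ approved winners by abstaining, however ties are broken.*

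Call a committee $W$ a *$\mu$-approximation* of the core if there are no $S\neq\emptyset$ and $T$ with $|T|\le|S|k/n$ and $u_i(T)>\mu\,u_i(W)$ for all $i\in S$. PAV satisfies participation and returns $2$-approximations (Peters and Skowron 2020; see also Casey 2026). By Corollary 2, the infimum of the factors that are compatible with participation therefore lies in $(1,2]$.

**Lotteries and large electorates.** We say that a randomized rule satisfies $\mathrm{core}_\varepsilon$ *ex post* if every committee in its support lies in this set. It satisfies $\mathrm{core}_\varepsilon$ *ex ante* if its vector of selection probabilities does.

**Corollary 3.** *There is an absolute constant $\varepsilon>0$ such that the following holds for all sufficiently large $k$ and all $n_0$. Every randomized rule that satisfies $\mathrm{core}_\varepsilon$ ex post or ex ante fails participation in an election with $k$ seats and at least $n_0$ voters. The same is true for every rule that returns a single committee, or a single fractional committee, from $\mathrm{core}_\varepsilon$.*

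*Proof.* In all these cases, a voter's expected utility lies between her minimum and her maximum utility over $\mathrm{core}_\varepsilon$.

Take $A$ and $i$ from Theorem 1, and let $tA$ be the profile with $t$ copies of every voter. Copying does not change $\mathrm{core}_\varepsilon$, because a blocking coalition can always be enlarged to contain all copies of its members.

Now remove the $t$ copies of $i$ from $tA$ one at a time. This leads to $t(A_{-i})$, where the expected utility of the ballot $A_i$ is strictly higher by Theorem 1. Hence one of the $t$ abstentions is profitable. All profiles involved have at least $t(n-1)$ voters, and $t$ is arbitrary. $\square$

In particular, no fractional rule that selects Lindahl equilibria, such as that of Kroer and Peters (2025), satisfies participation.

**Restricted domains.** PAV maximizes $\sum_i\sum_{\ell=1}^{u_i(W)}1/\ell$, and it satisfies participation under every way of breaking ties. To see this, let $W$ be optimal for $A$ and let $W'$ be optimal for $A_{-i}$. Adding the two optimality inequalities shows that $i$ contributes at least as much to the score of $W$ as to that of $W'$, so $u_i(W)\ge u_i(W')$.

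The core is thus compatible with participation wherever some PAV committee is in the core. This is the case for $k\le8$ (Peters 2025), and whenever every candidate belongs to a party with at least $k$ members (Brill et al. 2024). In our elections, only $\gamma$ has fewer than $k$ members. A single scarce party therefore suffices to turn the possibility into an impossibility.

## 4 Conclusion

We have shown that the core, although always non-empty, cannot be selected without giving some voters an incentive to abstain. The conflict lies in the axiom itself. It does not stem from sequential computation, tie-breaking, or the indivisibility of seats.

Several questions remain open. Our constants $\varepsilon$ and $k_0$ come from a compactness argument. We have determined neither the best approximation factor in $(1,2]$ nor the smallest committee size at which the conflict arises. Moreover, PAV shows that extended justified representation is compatible with participation (Aziz et al. 2017; Bullinger et al. 2024). Our proof does not decide whether the same is true for full justified representation (Peters, Pierczyński, and Skowron 2021) or for priceability (Peters and Skowron 2020).

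## A Proof of Lemma 1

Suppose that the lemma fails. Then for every $\nu\in\mathbb N$ there are $k_\nu\ge\nu$ and a fractional committee $w^\nu$ in $\mathrm{core}_{1/\nu}$ for size $k_\nu$ that admits no stable bundle as claimed. For each party $p$, let

$$x^\nu_p=\frac{n'}{k_\nu}\sum_{c\in p}w^\nu_c .$$

Then $x^\nu$ is a bundle of cost at most $n'$, and $u_v(x^\nu)=\frac{n'}{k_\nu}u_v(w^\nu)$ for every voter $v$. The set of parties does not depend on $\nu$, so we may assume that $x^\nu$ converges to a bundle $x$ with $|x|\le n'$. By the choice of $w^\nu$, this limit is not stable.

Hence some bundle $x'$ serves a non-empty coalition $S$ and has $|x'|<|S|$. Every voter approves an $\alpha$-party or a $\beta$-party. By slightly increasing the amounts of these parties, we may assume that $u_v(x')>u_v(x)$ for all $v\in S$, while still $|x'|<|S|$.

Let $T_\nu$ contain $\lfloor x'_pk_\nu/n'\rfloor$ candidates of each party $p$. These candidates exist because $x'_p<n'$ for all $p$ and $x'_\gamma\le\kappa n'$. As $\nu\to\infty$, we have

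$$\frac{n'}{k_\nu}|T_\nu|\to|x'|<|S|$$

and, for all $v\in S$,

$$\frac{n'}{k_\nu}\Big(u_v(T_\nu)-\big(1+\tfrac1\nu\big)u_v(w^\nu)-\tfrac{k_\nu}{\nu}\Big)\to u_v(x')-u_v(x)>0 .$$

Thus $S$ $(1/\nu)$-blocks $w^\nu$ for large $\nu$, a contradiction. $\square$

## B Proof of Lemma 2

Let $x$ be a stable bundle, and recall that $8r^2\le\sigma\le8r^2+1$. We use the following notation.

- $b_s$ is the number of voters of bloc $s$ in $N'$, and $u_s$ is their utility. We set $L=\sum_s b_s$. Thus $b_s\in\{b-1,b\}$ and $L\in\{4b-1,4b\}$.
- $X$, $Y$, and $Z$ are the total amounts that $x$ assigns to the $\alpha$-parties, the $\beta$-parties, and $\gamma$, respectively.
- $y_j$ is the total amount of the $\beta$-parties approved by $j\in J$. Hence $j$ has utility $Z+y_j$, and $\sum_jy_j=Y$.
- $e=8b-Z$. Since $Z\le K$, we have $e\ge\sigma$.

The utilities of the voters in $H$ sum to $X$. Since $x$ serves $N'$, its cost is exactly $n'=L+12b$. We therefore have

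$$X+Y=L+4b+e\qquad\text{and}\qquad\sum_su_s=X+2Y.\tag{2}$$

**Step 1: The scarce party is almost exhausted.** We show that $e\le13r^2$. Since $Y\le16r^4$, at most $4r^2$ voters $j\in J$ have $y_j>4r^2$.

If $Z+4r^2\le K$, then $Z+4r^2$ units of $\gamma$ serve all other voters in $J$. Stability then gives $Z+4r^2\ge8b-4r^2$, so $e\le8r^2$. Otherwise, $e<\sigma+4r^2\le13r^2$.

**Step 2: Rough estimates.** The $\alpha$-part of $x$ serves $H$, so $X\ge4b$. Define

$$\lambda=1-\frac{4b}X\in[0,1)\qquad\text{and}\qquad\rho=1-2\lambda=\frac{8b}X-1 .$$

The number $\lambda$ is the price at which blocs can obtain $\alpha$-seats, in the following sense.

$(\ast)$ *Let $\ell\in\{0,\dots,4b\}$, and let $a_1,\dots,a_4\ge0$ satisfy $\sum_sa_s\ge\ell/(1-\lambda)$. Then there is a bundle of $\alpha$-parties of cost $\sum_sa_s$ that gives utility $a_s$ to each bloc $s$ and serves $\ell$ voters of $H$.*

Indeed, the $\ell$ worst-off voters of $H$ have total utility at most $\ell X/(4b)=\ell/(1-\lambda)$. Hence there is a probability vector $\theta$ on $H$ such that $\theta_h\sum_sa_s\ge u_h(x)$ for each of these voters $h$. Assigning $a_s\theta_h$ to $\alpha_{sh}$ gives the required bundle.

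We apply $(\ast)$ to a single bloc $s$, with $a_s=u_s$, all other amounts zero, and $\ell=\lfloor(1-\lambda)\min\{u_s,X\}\rfloor$. Stability gives $u_s\ge b_s+\ell$. Thus

$$\lambda u_s\ge b_s-1\ \text{ if } u_s\le X,\qquad\qquad u_s\ge b_s+4b\ \text{ if } u_s>X.$$

Suppose that $X<5b$. Then $\lambda<1/5$, so $u_s\ge5b-10$ in both cases, and $\sum_su_s\ge20b-40$. However, (2) and Step 1 give $\sum_su_s\le16b+26r^2$, which is a contradiction for large $r$.

Hence $X\ge5b$. If $u_s>X$, we now obtain $\lambda u_s\ge\lambda X=X-4b\ge b$. Consequently,

$$\lambda u_s\ge b_s-1\quad\text{for every bloc } s.\tag{3}$$

We sum (3) over the blocs and use that $X+2Y\le16b+2e-X$ by (2). This yields

$$(X-4b)(16b+2e-X)\ge(4b-5)X,$$

which rearranges to

$$(X-8b)^2\le2e(X-4b)+5X=O(r^6).$$

Together with (2), we conclude that

$$X=8b+O(r^3),\qquad Y=O(r^3),\qquad\rho=O(1/r).\tag{4}$$

By (3), every $u_s$ is at least $2b-O(r^3)$. By (2), the four utilities sum to $8b+O(r^3)$. Therefore

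$$u_s=2b+O(r^3)\quad\text{for every bloc } s.\tag{5}$$

**Step 3: Every bloc pays the price $\lambda$.** Let $\pi_s=\lambda u_s-b_s$ and $\Pi=\sum_s\pi_s$. Using $\lambda X=X-4b$, $2\lambda=1-\rho$, and (2), we obtain

$$\Pi=(X-4b)+(1-\rho)Y-L=e-\rho Y.\tag{6}$$

*Claim.* Let $s\ne t$ be blocs, let $J'\subseteq J$, and let $Z'\in[0,K]$. For each $j\in J'$, let $y'_j\in[0,y_j]$ satisfy $Z'+y'_j\ge Z+y_j$. Then, with $Y'=\sum_{j\in J'}y'_j$,

$$\pi_s+\pi_t+Z'+\rho Y'\ \ge\ |J'|-2|\rho|.\tag{7}$$

*Proof of the claim.* Let $D=u_s+u_t-2Y'$. By (4) and (5), we have $D=4b+O(r^3)$, so $D\in[0,X]$. Set

$$\ell=\lfloor(1-\lambda)D\rfloor,\qquad D'=\frac{\ell}{1-\lambda},\qquad Y''=Y'+\frac{D-D'}2 .$$

Since $0\le D-D'<1/(1-\lambda)\le4$, we have $Y'\le Y''\le Y'+2$. The numbers $u_s-Y''$ and $u_t-Y''$ are non-negative by (4) and (5), and they sum to $D'$. Consider the bundle that consists of

- $Z'$ units of $\gamma$,
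- $Y''$ units of the parties $\beta_{stj}$, with at least $y'_j$ units of $\beta_{stj}$ for each $j\in J'$, and
- the bundle from $(\ast)$ for $a_s=u_s-Y''$ and $a_t=u_t-Y''$, with the other two amounts zero.

This bundle serves both blocs, the set $J'$, and $\ell$ voters of $H$. Stability gives

$$Z'+Y''+D'\ge b_s+b_t+|J'|+\ell.$$

Substituting $D'-\ell=\lambda D'=\lambda(u_s+u_t)-(1-\rho)Y''$ yields $\pi_s+\pi_t+Z'+\rho Y''\ge|J'|$. As $\rho Y''\le\rho Y'+2|\rho|$, the claim follows.

We apply the claim twice.

- Taking $J'=\emptyset$ and $Z'=0$ gives $\pi_s+\pi_t\ge-2|\rho|$.
- Taking $J'=J$, $Z'=Z$, and $y'_j=y_j$ gives $\pi_s+\pi_t\ge\Pi-2|\rho|$ by (6). Equivalently, the premiums $\pi$ of the other two blocs sum to at most $2|\rho|$.

Both bounds hold for every pair of blocs, so

$$|\pi_s+\pi_t|\le2|\rho|\quad\text{for all } s\ne t.\tag{8}$$

Since $2\pi_1=(\pi_1+\pi_2)+(\pi_1+\pi_3)-(\pi_2+\pi_3)$, we get $|\pi_1|\le3|\rho|$. Moreover, $|\Pi|\le4|\rho|$. With (4) and (6), this gives

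$$\pi_1=O(1/r)\qquad\text{and}\qquad\rho Y=e+O(1/r).\tag{9}$$

**Step 4: The voters in $J$ spend only their surplus on $\beta$-seats.** We sharpen Step 1 to

$$e=\sigma+O(1/r).\tag{10}$$

By (9) and $e\ge8r^2$, we have $\rho Y\ge7r^2$, and in particular $\rho>0$. Since $Y=O(r^3)$, it follows that $\rho^2Y=(\rho Y)^2/Y\ge4$ for large $r$.

Let $\delta=\min\{1,K-Z\}$. We consider a deviation that buys $\delta$ more units of $\gamma$, cuts back on $\beta$-seats, and leaves out the voters in $J$ who have many $\beta$-seats. Formally, set

$$J'=\{j\in J:\rho y_j\le2\},\qquad Z'=Z+\delta,\qquad y'_j=\Big(1-\frac{\delta\rho}2\Big)y_j\quad\text{for } j\in J'.$$

The claim applies because $y_j-y'_j=\delta\rho y_j/2\le\delta$ for all $j\in J'$. Since $\delta\rho\le1$, every $j\in J\setminus J'$ satisfies $1<\rho y_j/2\le(1-\delta\rho/2)\rho y_j$. Hence

$$\rho Y'+|J\setminus J'|\le\Big(1-\frac{\delta\rho}2\Big)\rho Y .$$

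We insert this into (7) for blocs $1$ and $2$, and use $|J'|=8b-|J\setminus J'|$ and (6). This gives

$$\delta\Big(\frac{\rho^2Y}2-1\Big)\le\pi_1+\pi_2-\Pi+2\rho=-(\pi_3+\pi_4)+2\rho\le4\rho,$$

where the last inequality is (8). As $\rho^2Y\ge4$, we obtain $\delta\le4\rho<1$. Therefore $e-\sigma=K-Z=\delta=O(1/r)$, which proves (10).

**Step 5: The surplus determines the price.** By (2), $L=4b+O(1)$, and $X=8b/(1+\rho)$, we have

$$Y=\frac{8b\rho}{1+\rho}+e+O(1).$$

Multiplying by $\rho$ and using (9) and (10) yields

$$\sigma(1-\rho)=\frac{8b\rho^2}{1+\rho}+O(1/r).$$

Hence $(8b+\sigma)\rho^2=\sigma+O(1/r)$. With $\rho^*=\sqrt{\sigma/(8b+\sigma)}=\Theta(1/r)$, this says that $\rho^2=(\rho^*)^2+O(r^{-5})$. Since $\rho>0$, we get

$$|\rho-\rho^*|\le\frac{|\rho^2-(\rho^*)^2|}{\rho^*}=O(r^{-4}).$$

Finally, (9), $b_1=b+O(1)$, and $b=r^4$ imply

$$u_1=\frac{b_1+\pi_1}{\lambda}=\frac{2(b_1+\pi_1)}{1-\rho}=\frac{2b}{1-\rho^*}+O(1)=g(\sigma)+O(1).\qquad\square$$
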